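\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\indc}[1]{{\mathbf{1}_{\{{#1}\}}}}
\newcommand{\pth}[1]{\left( #1 \right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Cs\'oka's Conjecture for Small Probabilities via Safe Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B_1,B_2,\dots$ be independent Bernoulli variables with parameter $p$, and let $1\le T\le 1/p$. Cs\'oka conjectured that, among nonnegative weights with total $T$, the probability $\bP(\sum_i w_iB_i\ge 1)$ is maximized by weights whose nonzero entries are equal. We prove the conjecture for every $T$ when $p$ is below an absolute constant. In this range,
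\[
\bP\pth{\sum_i w_iB_i\ge 1}\le 1-(1-p)^{\lfloor T\rfloor},
\]
and we determine all cases of equality. The proof runs the safe cap moves of Han and Nie in continuous time. We also prove an averaged form of the related Kikuta--Ruckle conjecture, valid for all parameters.
\end{abstract}

\section{Introduction}

How should a fixed stake be divided among independent bets in order to reach a target? Let $B_1,\dots,B_n$ be independent Bernoulli variables with parameter $p\in(0,1)$, let $w_1,\dots,w_n\ge0$, and put
\[
S:=\sum_{i=1}^n w_iB_i,\qquad T:=\sum_{i=1}^n w_i,\qquad N:=\lfloor T\rfloor .
\]
The problem is to maximize $\bP(S\ge1)$ for a given budget $T$. It is also the allocation problem of distributed storage \cite{LDH12,AFHRRS12}, where $w_i$ is the amount of coded data on node $i$ and a file of unit size must be recovered from the nodes that respond. If $pT>1$, the supremum is $1$ by the law of large numbers. For the remaining case Cs\'oka proposed the following answer.

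\begin{conjecture}[\cite{Cso15}]\label{conj:csoka}
If $1\le T\le 1/p$, then the supremum of $\bP(S\ge1)$, over all $n$ and all weights with total $T$, is attained by weights whose nonzero entries are equal.
\end{conjecture}

This is the limit form of a conjecture of Kikuta and Ruckle \cite{KR02}, in which the responding nodes form a uniformly random set of a given size. Fokkink, Meester and Pelekis \cite{FMP23} proved Conjecture~\ref{conj:csoka} for $p\le 1/2\le 1/T$ and in some further ranges. Wen and Lv \cite{WL26}, working on a conjecture of Milojevi\'c and Sudakov \cite{MS26}, recently covered $p\ge 3/4-\eta$ and $pT<1$, for some $\eta>0$.

For small $p$, two approaches give partial results. First, there are no $N+1$ disjoint sets of weight at least $1$, so bounds for the Erd\H{o}s matching conjecture apply. They settle the cases $p\le 1/(2N+1)$ \cite{Fra13} and, for large $N$, $p\le 3/(5N)$ \cite{FK22}. The recent advances \cite{CLZ26,CSW26} concern large matchings at a fixed uniformity, whereas the present problem corresponds to a fixed matching number and unbounded uniformity. Moreover, the matching number alone gives no nontrivial bound once $p>1/(N+1)$. Second, Samuels' inequality, proved by Ling \cite{Ling26}, gives $\bP(S<1)\ge(1-p)^T$ when $p(T+1)\le1$. This is sharp only for integer $T$. Our main result covers every budget up to and including $T=1/p$.

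\begin{thm}\label{thm:main}
There is an absolute constant $p_0>0$ such that, if $p\le p_0$ and $T\le 1/p$, then
\[
\bP(S\ge1)\le 1-(1-p)^{\lfloor T\rfloor}.
\]
\end{thm}

The bound is attained by $N$ weights equal to $T/N$, so Conjecture~\ref{conj:csoka} holds for all $p\le p_0$. In particular, the fractional part of the budget is of no use. The next theorem lists the optimal weights.

\begin{thm}\label{thm:equality}
In Theorem~\ref{thm:main}, equality holds if and only if $\lfloor T\rfloor$ of the weights are at least $1$.
\end{thm}

The case $T\to1/p$ gives the best constant in an inequality of Alladi, Erd\H{o}s and Vaaler \cite{AEV89} on small divisors. For integer $k$, Soundararajan \cite{Sou92} proved that inequality with the constant $1/k$.

\begin{corollary}\label{cor:divisors}
Let $k\ge 1/p_0$ be real, let $M$ be a squarefree positive integer, and let $\phi$ be a multiplicative function with $0\le \phi(\pi)\le 1/(k-1)$ for all primes $\pi$. Then
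\[
\sum_{d\mid M,\ d\le M^{1/k}}\phi(d)\ \ge\ \pth{1-\frac1k}^{\lceil k\rceil-1}\sum_{d\mid M}\phi(d),
\]
and the constant cannot be improved.
\end{corollary}

We do not prove Conjecture~\ref{conj:csoka} in full. Our $p_0$ is very small, and the conjecture remains open for intermediate $p$. For arbitrary parameters we prove an averaged statement: the Kikuta--Ruckle conjecture is true if the number of responding nodes is random with a nonincreasing distribution.

\begin{thm}\label{thm:average}
Let $n\ge N$, and let $K$ be a random integer in $\{0,\dots,n\}$ with $\bP(K=0)\ge\dots\ge\bP(K=n)$. Given $K$, let $A$ be a uniformly random $K$-subset of $[n]$. Then
\[
\bP\pth{\sum_{i\in A}w_i\ge1}\le\bP\pth{A\cap[N]\ne\emptyset}.
\]
\end{thm}

Our method comes from the cap moves of Han and Nie \cite{HN26}, which grew out of Ling's proof and its reformulation by Han \cite{Han26}. They truncate one variable at a time, and use a covariance identity to find a \emph{safe} move, meaning one that does not raise the conditional mean below the threshold. We make all the moves at once, in continuous time. The resulting bound (Lemma~\ref{lem:integrated}) involves the whole conditional law below the threshold, and it remains useful for thresholds below the mean. Both features are needed here. Wen and Lv \cite{WL26} also apply cap moves to weighted Bernoulli sums, and their exchange inequalities are close in spirit to Lemma~\ref{lem:one-move}. Conditioning on the $N+1$ largest weights follows Frankl \cite{Fra13}.

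Section~\ref{sec:2} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:equality}. Corollary~\ref{cor:divisors} is deduced in Section~\ref{sec:3}. Section~\ref{sec:4} proves Theorem~\ref{thm:average} by a second kind of safe move.

\paragraph{AI disclosure.} This note was written by an AI system. No proof in it relies on computer calculation.

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:equality}}\label{sec:2}

Write $b:=1-p$ and $r:=p/b$, and assume $p<1/2$. We first treat an arbitrary threshold $\lambda>0$. The weights and the threshold stay fixed, while the law of $(B_1,\dots,B_n)$ is deformed. Let
\[
D:=\{S<\lambda\},\qquad R:=\lambda-S .
\]
The event $D$ has positive probability, since it contains $\{S=0\}$. We call $R$ the \emph{shortfall}. The two quantities that we follow are the mean shortfall and the gap,
\[
m:=\bE[R\mid D]>0,\qquad G:=\bE[S]-\bE[S\mid D]=\bE[S]-\lambda+m .
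\]

\subsection{Safe moves in continuous time}

\begin{definition}[Tilt]
For $\theta\ge0$, let $\bP_\theta$ have density $e^{-\theta S}/\bE[e^{-\theta S}]$ with respect to $\bP$. We write $m_\theta$ and $G_\theta$ for the mean shortfall and the gap under $\bP_\theta$.
\end{definition}

Under $\bP_\theta$ the $B_i$ are independent, with parameters $p_i=p_i(\theta)\le p$. The tilt caps the $i$-th summand at zero at rate $(1-p_i)w_i$. This is the combination of cap moves that occurs in the covariance identity \cite[Lemma 2.5]{HN26}. Differentiating the finite sums involved gives
\begin{equation}\label{eq:derivatives}
\frac{d}{d\theta}\log\bP_\theta(D)=G_\theta,\qquad
\frac{d}{d\theta}m_\theta=\var_\theta(S\mid D),\qquad
\frac{d}{d\theta}G_\theta=\var_\theta(S\mid D)-\var_\theta(S).
\end{equation}
The second identity says that the tilt is always safe. The next lemma is the counterpart of the one-move inequality \cite[Lemma 2.2]{HN26}.

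\begin{lemma}\label{lem:one-move}
For every $\theta\ge0$ we have $\frac{d}{d\theta}G_\theta\le-(1-r)\,m_\theta G_\theta$.
\end{lemma}

\begin{proof}
We work under $\bP_\theta$ and drop the subscript. Since $\bE[S]-S=G-m+R$,
\[
-\cov(S,R_+)=\bP(D)\,\bE[(G-m+R)R\mid D]=\bP(D)\pth{Gm+\var(S\mid D)} .
\]
On the event $\{B_i=0\}$, switching $B_i$ to $1$ lowers $R_+$ by $\min(w_i,R_+)$. By independence,
\[
-\cov(B_i,R_+)=p_i\,\bE[\min(w_i,R_+)\indc{B_i=0}].
\]
Comparing the two displays gives
\begin{equation}\label{eq:covariance}
Gm+\var(S\mid D)=\sum_{i=1}^n p_iw_ie_i,\qquad e_i:=\bE[\min(w_i,R)\indc{B_i=0}\mid D].
\end{equation}
Put $x_i:=\bP(B_i=1\mid D)$. Then $x_i\le p_i$ because $D$ is a decreasing event, and $G=\sum_iw_i(p_i-x_i)$. We claim that
\[
e_i\le w_i(1-p_i)+\frac mb\,(p_i-x_i).
\]
If $w_i\ge m/b$, then $e_i\le m\le w_i(1-p_i)$. If $w_i<m/b$, the claim follows from $e_i\le w_i(1-x_i)$. Inserting the claim into \eqref{eq:covariance} and using $p_i\le p$, we obtain
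\[
Gm+\var(S\mid D)\le\var(S)+rmG .
\]
The lemma now follows from \eqref{eq:derivatives}.
\end{proof}

\begin{lemma}\label{lem:integrated}
We have
\[
\log\frac1{\bP(D)}\le G\int_0^\infty \bE[e^{\theta R}\mid D]^{-(1-r)}\,d\theta\le\frac{G}{(1-r)m}.
\]
\end{lemma}

\begin{proof}
Since $m_\theta$ is the derivative of $\log\bE[e^{\theta R}\mid D]$, Lemma~\ref{lem:one-move} gives $G_\theta\le G\,\bE[e^{\theta R}\mid D]^{-(1-r)}$. As $\theta\to\infty$, we have $\bP_\theta(S=0)\to1$, and hence $\bP_\theta(D)\to1$. Integrating the first identity in \eqref{eq:derivatives} proves the first inequality. The second is Jensen's inequality, together with $G\ge0$.
\end{proof}

We record two consequences, one on each side of the mean.

\begin{corollary}\label{cor:two-sides}
Suppose that $p\le1/13$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda\ge\bE[S]$ and $\lambda>0$, then $\bP(S<\lambda)\ge1/3$.
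\item If $\ell>0$ and $\bP(S<\bE[S]-\ell)\le1/20$, then $\bE[(S-\bE[S])_+]\le2\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $1-r\ge11/12$. In (a) we have $G\le m$, and $12/11<\log3$.

For (b), put $\lambda:=\bE[S]-\ell$. Then
\[
\bE[(S-\bE[S])_+]=\bE[(\bE[S]-S)_+]\le\ell+\bE[(\lambda-S)_+].
\]
The last term vanishes if $\lambda\le0$. Otherwise it is at most $m$, and Lemma~\ref{lem:integrated} gives $1+\ell/m=G/m\ge\frac{11}{12}\log20>2$, so that $m<\ell$.
\end{proof}

\subsection{The critical budget}\label{subsec:critical}

Call the weights \emph{critical} if
\begin{equation}\label{eq:critical}
T=1/p\qquad\text{and}\qquad\bP(S<1)\le b^N .
\end{equation}
Our goal is to show that, for small $p$, critical weights include $N$ weights that are at least $1$. From now on $\lambda=1$. Adding zero weights if necessary, we assume that $n>N$ and $w_1\ge\dots\ge w_n$. Note that $Np\le1<(N+1)p$. Define
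\[
a:=w_{N+1},\qquad W:=\sum_{i>N+1}w_i(B_i-p),\qquad h:=p\sum_{j\le N+1}w_j>0,\qquad y_j:=h-w_j\quad(j\le N+1).
\]
Every weight occurring in $W$ is at most $a$. The numbers $y_j$ are nondecreasing in $j$, and
\begin{equation}\label{eq:positive-sum}
\sum_{j\le N+1}y_j=\pth{(N+1)p-1}\sum_{j\le N+1}w_j>0 .
\end{equation}
Finally, let
\[
f(x):=\bP(W<x),\qquad v:=\sum_{j\le N+1}f(y_j).
\]

If $B_1=\dots=B_{N+1}=0$, then $R=h-W$. If $B_j$ is the only one of these variables that equals $1$, then $R=y_j-W$. Therefore $\bP(S<1)\ge b^N(bf(h)+pv)$, and critical weights satisfy
\begin{equation}\label{eq:balance}
p(v-1)\le b\,\bP(W\ge h).
\end{equation}

We first show that critical weights nearly attain equality in Jensen's inequality in Lemma~\ref{lem:integrated}, and deduce that $pv$ is small.

\begin{lemma}\label{lem:stability}
Along any sequence of critical weights with $p\to0$, we have $pv\to0$.
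\end{lemma}

\begin{proof}
Put $\kappa:=\bE[\,|R/m-1|\mid D]$. We begin by proving that $\kappa\to0$. The function $g(x):=e^{-x}-1+x$ is convex and increasing on $[0,\infty)$, and $e^x\ge1+x+g(|x|)$ for all real $x$. Hence
\[
\bE[e^{\theta R/m}\mid D]\ge e^\theta\pth{1+g(\theta\kappa)} .
\]
Since $\bE[S]=1$, we have $G=m$. By \eqref{eq:critical} and Lemma~\ref{lem:integrated},
\[
1-p\le Np\le\log\frac1{\bP(D)}\le\int_0^\infty\pth{e^{\theta}(1+g(\theta\kappa))}^{-(1-r)}d\theta .
\]
If $\kappa\ge\kappa_0>0$ along a subsequence, dominated convergence gives $1\le\int_0^\infty e^{-\theta}(1+g(\theta\kappa_0))^{-1}d\theta<1$. Thus $\kappa\to0$.

Now suppose that $pv\ge\delta>0$ along a subsequence. We have $\bE[\,|R-m|\mathbf 1_D]\le\kappa m\,b^N$. Keeping only the outcomes in which at most one of $B_1,\dots,B_{N+1}$ equals $1$, we obtain
\begin{equation}\label{eq:dispersion}
b\,\bE\big[\,|h-W-m|\indc{W<h}\big]+p\sum_{j\le N+1}\bE\big[\,|y_j-W-m|\indc{W<y_j}\big]\le\kappa m .
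\end{equation}
For each $j$, the triangle inequality gives $a\le w_j\le|h-W-m|+|y_j-W-m|$. Multiply this by $p\indc{W<y_j}$, take expectations, and sum over $j$. Since $y_j\le h$ and $(N+1)p\le2b$, inequality \eqref{eq:dispersion} yields $a\,pv\le2\kappa m$. Therefore $a/m\to0$.

By \eqref{eq:balance}, eventually $\bP(W\ge h)\ge\delta/2$. In particular, $W$ is not identically zero, and Corollary~\ref{cor:two-sides}(a) gives $f(h)\ge f(0)\ge1/3$. Put $\gamma:=\sqrt\kappa+p$, so that $\gamma\to0$ and $\kappa/\gamma\to0$. By \eqref{eq:dispersion} and Markov's inequality, eventually
\begin{equation}\label{eq:atom}
\bP\pth{|W-(h-m)|\le\gamma m}\ge1/4 .
\end{equation}
Thus the events $\{W\ge h\}$ and $\{W\le h-m/2\}$ both have probability bounded away from zero. The standard deviation $s$ of $W$ therefore satisfies $s\ge cm$ for some $c=c(\delta)>0$. The summands of $W$ are bounded by $a$ in absolute value. By the Berry--Esseen theorem, the left side of \eqref{eq:atom} is $O((\gamma m+a)/s)$, which tends to zero. This is a contradiction.
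\end{proof}

\subsection{The terminal state}

When $pv$ is small, \eqref{eq:balance} determines the structure of the weights exactly.

\begin{lemma}\label{lem:terminal}
If the weights are critical, $p\le1/100$ and $pv\le10^{-7}$, then $w_N\ge1$.
\end{lemma}

\begin{proof}
If $W$ is identically zero, then $h=1$ and $v$ is the number of $j\le N+1$ with $w_j<1$. By \eqref{eq:balance} this number is at most one, as required. So assume that $W$ is not identically zero. Write $y:=y_{N+1}=h-a$, which is positive by \eqref{eq:positive-sum}, and put $\rho:=\bP(W\ge y)$.

\emph{Step 1: the fluctuations of $W$ are small compared with $y$.}
Let $-\ell:=\sup\{x:f(x)\le1/20\}$. Since $f$ is left-continuous, $f(-\ell)\le1/20$. Since $f(0)\ge1/3$, we have $\ell>0$. Corollary~\ref{cor:two-sides}(b) gives $\bE[W_+]\le2\ell$.

Let $k$ be the number of indices $j\le N+1$ with $y_j>-\ell$. Each of them contributes more than $1/20$ to $v$, so $k\le20v\le(N+1)/2$. By \eqref{eq:positive-sum}, $(N+1-k)\ell<ky$. Hence $\ell\le2kpy$, and
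\begin{equation}\label{eq:small-mean}
\bE[W_+]\le80\,pv\,y .
\end{equation}

\emph{Step 2: $v$ is barely larger than $1$.}
We use the stopping argument of Hoffmann-J\o rgensen \cite{HJ74}. Reveal the summands of $W$ one at a time, and stop when the partial sum first reaches $y/2$. By Doob's inequality, this happens with probability at most $2\bE[W_+]/y$. At that moment the partial sum is less than $y/2+a$. For $W\ge h=y+a$ to hold, the remaining summands must then total more than $y/2$. By the inequalities of Markov and Jensen, this has conditional probability at most $2\bE[W_+]/y$. Thus \eqref{eq:small-mean} gives
\[
\bP(W\ge h)\le(160\,pv)^2 .
\]
By \eqref{eq:balance}, $v-1\le160^2\cdot10^{-7}\,v$, so $v\le1.003$. Also $\rho\le80pv<0.001$ by \eqref{eq:small-mean}. Put $q:=f(y_N)$. Then
\begin{equation}\label{eq:q-small}
q\le v-f(y)=v-1+\rho\le0.004 .
\end{equation}
Combining the first inequality in \eqref{eq:q-small} with \eqref{eq:balance} and $\bP(W\ge h)\le\rho$, we get $p(q-\rho)\le b\rho$, that is,
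\begin{equation}\label{eq:rho-lower}
pq\le\rho .
\end{equation}
Since $q<1/20$, the number $z:=-y_N$ is at least $\ell$, and so is positive. We have $y_j\le-z$ for all $j\le N$, so \eqref{eq:positive-sum} gives $y>Nz$. As $p>1/(N+1)$, we have $r>1/N$. Therefore
\begin{equation}\label{eq:ry}
ry>z .
\end{equation}

\emph{Step 3: $\rho$ is at most a high power of $q$.}
Let $L:=N-1$, and take boxes numbered $0,\dots,L$. Independently for each index $i>N+1$, put $i$ into each box with probability $p$, and into no box with probability $1-Np$. Let $T'$ be the total weight of these indices, and let $pT'+W^{(j)}$ be the weight in box $j$. Each $W^{(j)}$ has the law of $W$. Let $X$ be the number of $j\in\{1,\dots,L\}$ with $W^{(j)}<-z$.

Condition on the contents of box $0$. Any other given box then contains each remaining index independently with probability $r$. Its expected weight is
\[
r\pth{bT'-W^{(0)}}=pT'-rW^{(0)} .
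\]
If $W^{(0)}\ge y$, this is less than $pT'-z$ by \eqref{eq:ry}. In that case Corollary~\ref{cor:two-sides}(a), applied with parameter $r\le1/13$, shows that the conditional mean of $X$ is at least $L/3$. Since $X\le L$, the event $X\ge L/4$ then has conditional probability at least $1/9$. Hence
\[
\bP(X\ge L/4)\ge\rho/9 .
\]

On the other hand, the indicators recording which index lies in which box are negatively associated \cite{DR98}. Consequently, decreasing events that depend on distinct boxes occur together with probability at most the product of their probabilities. Each event $\{W^{(j)}<-z\}$ is decreasing and has probability $q$. A union bound over sets of $\lceil L/4\rceil$ boxes gives $\bP(X\ge L/4)\le2^Lq^{L/4}$. With \eqref{eq:rho-lower}, we conclude that
\[
pq\le\rho\le9\,(16q)^{L/4}.
\]
If $q>0$, then \eqref{eq:q-small} implies $p\le144\cdot2^{1-L/4}$. This is false, because $L>1/p-2$ and $p\le1/100$. So $q=0$. In other words, $w_N+\sum_{i>N+1}w_iB_i\ge1$ almost surely. The sum over $i>N+1$ vanishes with positive probability, so $w_N\ge1$.
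\end{proof}

\subsection{Proof of the two theorems}

By Lemmas~\ref{lem:stability} and~\ref{lem:terminal}, there is a constant $p_1\in(0,1/100]$ such that critical weights with $p\le p_1$ satisfy $w_N\ge1$. Put $p_0:=p_1/2$, and let $p\le p_0$ and $T\le1/p$.

If $N$ of the weights are at least $1$, then the others total less than $1$, and $\bP(S<1)=b^N$. Both theorems therefore follow once we show that
\begin{equation}\label{eq:goal}
\bP(S<1)\le b^N\quad\Longrightarrow\quad\text{$N$ of the weights are at least $1$.}
\end{equation}

Appending a weight equal to $1$ increases $T$ and $N$ by one and multiplies $\bP(S<1)$ by $b$. It changes neither side of \eqref{eq:goal}. We may thus assume that $1/p-1<T\le1/p$. Then $p':=1/T$ satisfies $p\le p'\le r\le p_1$.

Let $\bP^{(x)}$ denote the product measure with parameter $x$. For a nonempty decreasing event $D$, the ratio $\log\bP^{(x)}(D)/\log(1-x)$ is nondecreasing in $x\in(0,1)$. This is \cite[Theorem 2.38]{Gri99}, applied to the variables $1-B_i$. If $\bP(S<1)\le b^N$, then the ratio for $D=\{S<1\}$ is at least $N$ at $x=p$, and hence also at $x=p'$. So the weights are critical for the parameter $p'$, and \eqref{eq:goal} follows. \qed

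\section{Theorem~\ref{thm:main} implies Corollary~\ref{cor:divisors}}\label{sec:3}

\begin{proof}[Proof of Corollary~\ref{cor:divisors}]
Assume $M>1$, and choose a divisor $d$ of $M$ with probability proportional to $\phi(d)$. The primes $\pi\mid M$ divide $d$ independently, with probabilities $\phi(\pi)/(1+\phi(\pi))\le1/k$. The event $\{d\le M^{1/k}\}$ is decreasing, so we may assume that all these probabilities equal $p:=1/k$.

Choose $T<k$ so close to $k$ that $\lfloor T\rfloor=\lceil k\rceil-1$ and $M$ has no divisor in the interval $(M^{1/k},M^{1/T})$. Give the prime $\pi$ the weight $T\log\pi/\log M$. Then $d\le M^{1/k}$ if and only if $S<1$, and Theorem~\ref{thm:main} gives the inequality.

Equality holds when $\phi(\pi)=1/(k-1)$ and $M$ is a product of $\lceil k\rceil-1$ primes whose logarithms have ratios close enough to $1$. Indeed, each of these primes then exceeds $M^{1/k}$.
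\end{proof}

\section{Proof of Theorem~\ref{thm:average}}\label{sec:4}

For an increasing family $\cF$ of subsets of a finite set, define
\[
\tau(\cF):=\int_0^1\pth{1-\bP^{(x)}(\cF)}\,dx .
\]
Consider several such families on the same ground set. A move assigns one element to one family and removes that element from the ground set. Call the move safe if it does not increase the sum of the values of $\tau$. As in \cite[Lemma 2.4]{HN26}, we find a safe move by summing an identity over all coordinates.

\begin{lemma}\label{lem:packing}
If $\cF_1,\dots,\cF_s$ are increasing families of subsets of a finite set $E$ and $\sum_i\tau(\cF_i)<1$, then there are pairwise disjoint sets $A_i\in\cF_i$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. Every $\cF_i$ is nonempty, since the empty family has $\tau=1$. If every family contains $\emptyset$, we are done; this includes the case $E=\emptyset$. Otherwise we may assume that $\emptyset\notin\cF_1$.

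For $j\in E$, consider the following families on $E\setminus\{j\}$:
\[
\cF_i^{j,0}:=\{A:A\in\cF_i\},\qquad\cF_i^{j,1}:=\{A:A\cup\{j\}\in\cF_i\}.
\]
Put $\Delta_{ij}(x):=\bP^{(x)}(\cF_i^{j,1})-\bP^{(x)}(\cF_i^{j,0})$. Conditioning on the element $j$ gives
\[
\tau(\cF_i^{j,0})=\tau(\cF_i)+\int_0^1x\,\Delta_{ij}(x)\,dx,\qquad
\tau(\cF_i^{j,1})=\tau(\cF_i^{j,0})-\int_0^1\Delta_{ij}(x)\,dx .
\]
Replace $(\cF_1,\dots,\cF_s)$ by $(\cF_1^{j,1},\cF_2^{j,0},\dots,\cF_s^{j,0})$. This changes the sum of the values of $\tau$ by
\[
c_j:=\sum_{i=1}^s\int_0^1x\,\Delta_{ij}(x)\,dx-\int_0^1\Delta_{1j}(x)\,dx .
\]
By the Margulis--Russo formula, $\sum_j\Delta_{ij}(x)=\frac{d}{dx}\bP^{(x)}(\cF_i)$. Integration by parts now gives
\[
\sum_{j\in E}c_j=\sum_{i=1}^s\tau(\cF_i)-1<0 .
\]
So $c_j<0$ for some $j$. Apply the induction hypothesis after this move, and add $j$ to the set chosen for the first family.
\end{proof}

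\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let $\cF:=\{A\subseteq[n]:\sum_{i\in A}w_i\ge1\}$. Since $T<N+1$, this family has no $N+1$ pairwise disjoint members. Lemma~\ref{lem:packing} gives $\tau(\cF)\ge1/(N+1)$. The family of sets that meet $[N]$ has $\tau=\int_0^1(1-x)^N\,dx=1/(N+1)$.

Let $q_k$ be the proportion of $k$-subsets of $[n]$ that lie outside $\cF$, and let $q_k^*:=\binom{n-N}{k}/\binom nk$ be the proportion that miss $[N]$. Since $\int_0^1\binom nkx^k(1-x)^{n-k}\,dx=1/(n+1)$, the comparison above says that
\begin{equation}\label{eq:lubell}
\sum_{k=0}^n(q_k-q_k^*)\ge0 .
\end{equation}
If no term is positive, then all terms vanish and the theorem holds with equality. Otherwise, let $k_0$ be the largest index with $q_{k_0}>q_{k_0}^*$.

We claim that $q_k\ge q_k^*$ for all $k<k_0$. The sets outside $\cF$ are closed under taking subsets. If $k_0>n-N$, one of them has more than $n-N$ elements, and its subsets prove the claim. If $k_0\le n-N$, we use the Kruskal--Katona theorem \cite[Problem 13.31]{Lov93}: for $u\ge k_0$, any $\binom u{k_0}$ sets of size $k_0$ together contain at least $\binom uk$ sets of size $k$. The claim follows on taking $u=n-N$.

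Thus $q_k-q_k^*$ is nonnegative for $k\le k_0$ and nonpositive for $k>k_0$. As $\bP(K=k)$ is nonincreasing in $k$, inequality \eqref{eq:lubell} gives
\[
\sum_{k=0}^n\bP(K=k)(q_k-q_k^*)\ge\bP(K=k_0)\sum_{k=0}^n(q_k-q_k^*)\ge0 .
\]
The left side equals $\bP(A\cap[N]\ne\emptyset)-\bP(A\in\cF)$.
\end{proof}

\end{document}
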